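# A short proof of the capacity loss of dense constellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch, Martinez and Guillén i Fàbregas determined the high-SNR capacity loss caused by confining the input of a complex additive-noise channel to a bounded set. We prove their theorem in half a page, using two textbook entropy inequalities and dominated convergence. The converse rests on one observation: the distance from the output to the input set is at most the modulus of the noise. We also correct the statement. The published formula holds exactly when the set has the same area as its closure, and the short proof covers all these cases. For the remaining Borel sets we find the true loss.

## 1. Introduction

### Setting

The channel is $Y=X+\sigma W$ with $\sigma>0$. The complex noise $W$ is independent of $X$, and satisfies $\mathbb EW=0$ and $\mathbb E|W|^2=1$. Its differential entropy $h(W)$ is finite. Logarithms are natural.

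Fix $P>0$. Call an input $X$ *admissible for* $A\subseteq\mathbb C$ if $X\in A$ almost surely and $\mathbb E|X|^2\le P$. Let $C_A(\sigma)$ be the supremum of $I(X;Y)$ over such inputs.

Throughout, $S\subset\mathbb C$ is a bounded Borel set of positive area with $0\in S$, and $\bar S$ is its closure. The *capacity loss* is
$$
L=\lim_{\sigma\downarrow0}\bigl(C_{\mathbb C}(\sigma)-C_S(\sigma)\bigr).
$$
Write
$$
F_A(\lambda)=\lambda P+\log\int_A e^{-\lambda|x|^2}\,dx .
$$

Let $m(\lambda)$ be the second moment of the probability density proportional to $e^{-\lambda|x|^2}$ on $S$. As in [1], the *multiplier* of $S$ is $\lambda=0$ if $P\ge m(0)$, and is the solution of $m(\lambda)=P$ otherwise. The function $F_S$ is strictly convex and $F_S'=P-m$. So the multiplier is the minimizer of $F_S$ on $[0,\infty)$, and it exists exactly when that minimum is attained.

The main theorem of [1], whose statement presupposes that the multiplier $\lambda$ exists, asserts that
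$$
L=\log(\pi eP)-\log\int_S e^{-\lambda|x|^2}\,dx-\lambda P. \tag{1}
$$
For $P=m(0)$, this gives $\log(\pi e/6)$ for a centered square and $\log(e/2)$ for a centered disc. These are the losses of 1.53 dB and 1.33 dB known from geometric arguments [3].

### Results

**Theorem 1.** *If $S$ has multiplier $\lambda$ and $\operatorname{area}(\bar S\setminus S)=0$, then the limit $L$ exists and is given by (1).*

The area condition holds for every closed set and for every set whose boundary has area zero. It is not stated in [1], but the next theorem shows that (1) is false whenever the condition fails. Thus Theorem 1 contains every true case of the published statement.

**Theorem 2.** *For every $S$ as above and every $P>0$, the limit $L$ exists in $[0,\infty]$, and*
$$
L=\log(\pi eP)-\inf_{\mu\ge0}F_{\bar S}(\mu). \tag{2}
$$
*If $S$ has multiplier $\lambda$ and $\operatorname{area}(\bar S\setminus S)>0$, then $L$ is strictly smaller than the right side of (1).*

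### Previous proofs

The only published proof we know for general sets and general noise is that of [1]. Its achievability part quotes the continuity theorem $h(X+\sigma W)\to h(X)$ from [4, 5]. Its converse applies the duality bound of [4] to a test density with two pieces: a Gibbs density on an $\varepsilon$-neighborhood of $S$, and a Cauchy-type tail outside it. This produces four terms that must be controlled uniformly in the input, using the inequalities of Chebyshev, Jensen and Cauchy–Schwarz. An iterated limit, in $\sigma$ and then $\varepsilon$, finishes the proof. The asymptotics of $C_{\mathbb C}$ are quoted from Shannon [2].

Section IV of [1] suggests another route, which is to extend the continuity theorem to the supremum over inputs. One can do this by extracting weakly convergent subsequences and invoking the weak lower semicontinuity of relative entropy [6]. That moves the analytic work into the semicontinuity theorem.

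For Gaussian noise, asymptotically tight bounds are known for intervals and balls [7, 8, 9]. They are also known for convex bodies, by sphere packing and Steiner's formula [10, 11].

### What is new

The main contribution is the proof in Section 2. Its converse uses the single test density
$$
r(y)\ \propto\ \exp\bigl(-\lambda|y|^2-\operatorname{dist}(y,S)^2/\sigma\bigr).
$$
The test-density method is that of [1, 4], and test densities with Gaussian tails outside an interval or ball appear in [8, 9]. The simplification comes from giving the tail width $\sqrt\sigma$. This is much wider than the noise, so the added term costs at most $\sigma$ on average for every noise law. The width still tends to zero, so the normalizing constant converges.

The proof needs no splitting of the output space, tail probabilities, iterated limits or compactness. It uses no continuity or semicontinuity theorem for entropy. The same lines give the asymptotics of $C_{\mathbb C}$ and a nonasymptotic bound.

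The second contribution is the correction, Theorem 2. It is proved in Section 3 and plays no part in the proof of Theorem 1.

## 2. Proof of Theorem 1

We use two textbook inequalities [12, §8.6].

* **(a)** Gibbs' inequality: $h(Y)\le-\mathbb E\log r(Y)$ for every probability density $r$.
* **(b)** For independent $U$ and $V$, we have $h(U+V)\ge h(U+V\mid V)=h(U)$.

All our variables have finite second moments, so their entropies are well defined and less than $+\infty$. Put
$$
H_A(\sigma)=\sup\{h(X+\sigma W): X\text{ admissible for }A\}.
$$
Since $I(X;Y)=h(Y)-h(\sigma W)$ and $h(\sigma W)$ is finite, we have $C_{\mathbb C}-C_S=H_{\mathbb C}-H_S$.

Let $(A,\lambda)$ be either $S$ with its multiplier, or $(\mathbb C,1/P)$. Because $F_{\mathbb C}(1/P)=\log(\pi eP)$, it suffices to show in both cases that
$$
H_A(\sigma)\to F_A(\lambda)\qquad\text{as }\sigma\downarrow0.
$$

**Lower bound.** Let $X_\star$ have density proportional to $e^{-\lambda|x|^2}$ on $A$. By the choice of $\lambda$, it is admissible and $\lambda\,\mathbb E|X_\star|^2=\lambda P$. Hence, by (b),
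$$
H_A(\sigma)\ \ge\ h(X_\star)\ =\ F_A(\lambda). \tag{3}
$$

**Upper bound.** Let $d(y)=\operatorname{dist}(y,A)$. For $t>0$ put
$$
Z_t=\int_{\mathbb C}e^{-\lambda|y|^2-d(y)^2/t}\,dy .
$$
This is finite because $A$ is bounded or $\lambda>0$. Every admissible input satisfies
$$
\mathbb E|Y|^2\le P+\sigma^2,\qquad d(Y)\le|Y-X|=\sigma|W|.
$$
So (a), with $r(y)=e^{-\lambda|y|^2-d(y)^2/t}/Z_t$, gives
$$
H_A(\sigma)\ \le\ \lambda(P+\sigma^2)+\frac{\sigma^2}{t}+\log Z_t. \tag{4}
$$

Take $t=\sigma$ and let $\sigma\downarrow0$. The integrand of $Z_\sigma$ decreases to $e^{-\lambda|y|^2}\mathbf 1_{\bar A}(y)$. By dominated convergence,
$$
\limsup_{\sigma\downarrow0}H_A(\sigma)\ \le\ F_{\bar A}(\lambda). \tag{5}
$$
Since $\bar A\setminus A$ has area zero, $F_{\bar A}=F_A$, and (5) matches (3). ∎

## 3. Arbitrary Borel sets

The closure in (5) cannot be removed, because capacity does not distinguish $S$ from $\bar S$. This is an instance of the lower semicontinuity of mutual information (compare [6]). We give a direct proof.

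**Lemma 3.** *For every $\sigma>0$, $C_S(\sigma)=C_{\bar S}(\sigma)$.*

*Proof.* Clearly $C_S\le C_{\bar S}$. Let $X$ be admissible for $\bar S$, and write $V=\sigma W$. We show that $I(X;X+V)\le C_S(\sigma)$.

Since $S$ is bounded, there is a Borel map $T_n:\bar S\to S$ with finite range and $|T_n(x)-x|\le1/n$. Let $B_n$ be a Bernoulli variable, independent of $(X,V)$, with mean $P/(\sqrt P+1/n)^2$. Put $X_n=B_nT_n(X)$. Then $X_n\in S$ because $0\in S$, and $\mathbb E|X_n|^2\le P$ by the triangle inequality in $L^2$. So $X_n$ is admissible for $S$. Moreover, $\Delta_n=X_n-X$ tends to $0$ in probability.

Let $p$ be the density of $V$. The outputs $X_n+V$ and $X+V$ have densities $q_n(y)=\mathbb E\,p(y-X_n)$ and $q(y)=\mathbb E\,p(y-X)$. Define random probability densities by
$$
u_n(v)=q_n(X_n+v),\qquad u(v)=q(X+v).
$$
The function $\omega(a)=\|p(\cdot+a)-p\|_1$ is at most $2$. It tends to $0$ as $a\to0$, by continuity of translation in $L^1$. If $\Delta_n'$ is an independent copy of $\Delta_n$, the formulas for $q_n$ and $q$ give
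$$
\mathbb E\|u_n-u\|_1\le\mathbb E\,\omega(\Delta_n-\Delta_n')\to0 .
$$
Passing to a subsequence, we may assume that $u_n\to u$ almost everywhere for the product of the probability measure and Lebesgue measure.

Let $\varphi(a,b)=a\log(a/b)-a+b$, with $\varphi(0,b)=b$ and with $\varphi(a,0)=\infty$ for $a>0$. For each $a\ge0$, the map $b\mapsto\varphi(a,b)$ is continuous from $[0,\infty)$ to $[0,\infty]$. Mutual information is the mean divergence of the conditional output law from the output law. Since $p$ and $u_n$ both integrate to one,
$$
I(X_n;X_n+V)=\mathbb E\,D(p\,\|\,u_n)=\mathbb E\int\varphi\bigl(p(v),u_n(v)\bigr)\,dv .
$$
The same identity holds for $X$ and $u$. By Fatou's lemma,
$$
I(X;X+V)\le\liminf_n I(X_n;X_n+V)\le C_S(\sigma).\qquad∎
$$

The inputs $X_n$ take finitely many values. So the capacity is unchanged if admissibility is read as requiring the topological support of $X$ to lie in $S$.

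**Proof of Theorem 2.** By Lemma 3, $S$ has the same capacity as $K=\bar S$. We have
$$
F_K(\mu)=\log\int_K e^{\mu(P-|x|^2)}\,dx .
$$

Suppose first that $\{x\in K:|x|^2<P\}$ has positive area. Then $F_K(\mu)\to\infty$ as $\mu\to\infty$, so $F_K$ attains its minimum on $[0,\infty)$. Thus $K$ has a multiplier, and Theorem 1 applied to $K$ gives (2).

Otherwise $|x|^2>P$ almost everywhere on $K$, and $F_K(\mu)\to-\infty$ by dominated convergence. For a bounded set, the proof of (5) works for every $\lambda\ge0$. Hence $H_K(\sigma)\to-\infty$, and both sides of (2) equal $+\infty$.

Finally, suppose that $S$ has multiplier $\lambda$ and that $K\setminus S$ has positive area. Then
$$
F_K(\mu)>F_S(\mu)\ge F_S(\lambda)\qquad\text{for all }\mu\ge0.
$$
So $F_K$ is bounded below, and we are in the first case. Its minimum is attained and exceeds $F_S(\lambda)$. Therefore (2) is strictly smaller than the right side of (1). ∎

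**Example.** Let $S$ be the closed unit disc together with all points of the square $[-1,1]^2$ that have rational coordinates. Take $P=2/3$. Both $S$ and its closure, the square, have multiplier $0$. Formula (1) gives $\log(2e/3)$, whereas the true loss is $\log(\pi e/6)$.

The step of [1] that fails for such sets is its Lemma 2, on the normalizing constant, whose proof is omitted there. The $\varepsilon$-neighborhoods of $S$ decrease to $\bar S$ rather than to $S$.

## 4. The nonasymptotic bound

The authors of [1] prefer their method to the continuity route because it also gives a bound at each $\sigma>0$. The short proof keeps this advantage, since (3) and (4) hold for all $\sigma,t>0$.

For example, let $S$ be compact and convex, with perimeter $\ell$ and multiplier $\lambda$. We use Steiner's formula, as in [10, 11]: the $\rho$-neighborhood of $S$ has area $\operatorname{area}(S)+\ell\rho+\pi\rho^2$. With $Z_0=\int_Se^{-\lambda|x|^2}dx$, it follows that
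$$
Z_t\le Z_0+\int_0^\infty e^{-\rho^2/t}(\ell+2\pi\rho)\,d\rho
=Z_0+\tfrac12\ell\sqrt{\pi t}+\pi t .
$$
Taking $t=\sigma^{4/3}$ in (4), and using $\log(1+x)\le x$, gives
$$
0\le H_S(\sigma)-F_S(\lambda)\le
\lambda\sigma^2+\sigma^{2/3}+\frac{\tfrac12\sqrt\pi\,\ell\,\sigma^{2/3}+\pi\sigma^{4/3}}{Z_0}.
$$
For $A=\mathbb C$, letting $t\to\infty$ in (4) gives $0\le H_{\mathbb C}(\sigma)-\log(\pi eP)\le\sigma^2/P$. Hence
$$
C_{\mathbb C}(\sigma)-C_S(\sigma)=L+O(\sigma^{2/3})\qquad(\sigma\downarrow0),
$$
where the implied constant depends only on $S$ and $P$, and not on the noise law.

## References

[1] T. Koch, A. Martinez and A. Guillén i Fàbregas, "The capacity loss of dense constellations," *Proc. IEEE Int. Symp. Inf. Theory*, 2012, pp. 572–576. arXiv:1205.5522.

[2] C. E. Shannon, "A mathematical theory of communication," *Bell Syst. Tech. J.* 27, 1948.

[3] G. D. Forney, R. G. Gallager, G. R. Lang, F. M. Longstaff and S. U. Qureshi, "Efficient modulation for band-limited channels," *IEEE J. Sel. Areas Commun.* 2, 1984.

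[4] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory* 49, 2003.

[5] T. Linder and R. Zamir, "On the asymptotic tightness of the Shannon lower bound," *IEEE Trans. Inf. Theory* 40, 1994.

[6] E. C. Posner, "Random coding strategies for minimum entropy," *IEEE Trans. Inf. Theory* 21, 1975.

[7] A. L. McKellips, "Simple tight bounds on capacity for the peak-limited discrete-time channel," *Proc. IEEE Int. Symp. Inf. Theory*, 2004.

[8] A. Lapidoth, S. M. Moser and M. A. Wigger, "On the capacity of free-space optical intensity channels," *IEEE Trans. Inf. Theory* 55, 2009. arXiv:0903.1820.

[9] A. Thangaraj, G. Kramer and G. Böcherer, "Capacity bounds for discrete-time, amplitude-constrained, additive white Gaussian noise channels," *IEEE Trans. Inf. Theory* 63, 2017. arXiv:1511.08742.

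[10] V. Jog and V. Anantharam, "A geometric analysis of the AWGN channel with a $(\sigma,\rho)$-power constraint," *IEEE Trans. Inf. Theory* 62, 2016.

[11] A. Favano, M. Ferrari, M. Magarini and L. Barletta, "A sphere packing bound for vector Gaussian fading channels under peak amplitude constraints," arXiv:2111.13179.

[12] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
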